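\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=(\roman*),align=left}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rc}{{}^{\rho}\widetilde{\R}}
\newcommand{\gsf}{{}^{\rho}\mathcal{GC}^{\infty}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dr}{\dd\rho}
\newcommand{\Jac}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ric}{Ric}

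\begin{document}

\title[Conjugate points for generalized functions]{Jacobi's theory of
conjugate points for generalized functions without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the theory of conjugate points for generalized smooth functions,
for every gauge and with coefficients of arbitrary growth. We prove that
along a regular minimizer every point after an interior conjugate point is
again conjugate. When the endpoints are not conjugate, we obtain a necessary
and sufficient condition for a local minimizer and the Morse index theorem,
with a possibly infinite index. For arbitrary endpoints, Jacobi's theorem
holds under a one-sided bound of order $\log^2$ on a single scalar quantity,
and this order is optimal. These results extend and correct the Jacobi
theorem of Lecke, Luperi Baglini and Giordano. A final section applies them
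to geodesics of generalized Riemannian metrics.
\end{abstract}

\maketitle

\section{Introduction and motivations}

Conjugate points are the classical tool for deciding whether a solution $u$ of
the Euler-Lagrange equations minimizes a functional
$I(u)=\int_a^bF(t,u,\dot u)\,\dd t$, see e.g.\ \cite{GF}. If the Lagrangian is
singular, the Jacobi equation involves products and compositions of
distributions. These operations are available for generalized smooth functions
(GSF, \cite{GKV15,GKV21}), which contain Schwartz distributions and Colombeau
generalized functions. They take values in a ring $\rc$ with a distinguished
positive infinitesimal $\dr$, determined by a gauge $\rho$.

The calculus of variations for GSF is due to Lecke, Luperi Baglini and
Giordano \cite{LLG}. Their Jacobi theorem \cite[Thm.~59]{LLG} states that $u$
is not a local minimizer if some $c\in(a,b)$ is conjugate to $a$, the matrix
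$F_{\dot u\dot u}$ is invertible along $u$, and the two integrals
\begin{equation}\label{eq:old}
\int_c^tF_{\dot u\dot u}^{-1}\Big(F_{uu}-\frac{\dd}{\dd s}F_{u\dot u}\Big)\dd s,
\qquad
\int_c^tF_{\dot u\dot u}^{-1}\,\frac{\dd}{\dd s}F_{\dot u\dot u}\,\dd s
\qquad(t\in[a,c])
\end{equation}
are bounded by a real multiple of $|\log\dr|$. The last assumption is meant to
give uniqueness in the Cauchy problem for the Jacobi equation. It excludes
coefficients as simple as $F_{uu}=-\dr^{-1}$. Passing to another gauge does not
settle the original problem, because both conjugacy and minimality depend on
the gauge.

The aim of this paper is a Jacobi theory that does not need this uniqueness.
The difficulty can be seen for $F=\frac12(\dot u+tu/\dr)^2$ on $[-1,2]$. Here
$u=0$ is a minimizer. Nevertheless, $\exp(-t^2/(2\dr))$ is a nonzero Jacobi
field, and its values at $-1$ and on the whole of $[1,2]$ are zero in $\rc$. We
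prove that this is the only way in which Jacobi's theorem can fail: along a
minimizer, a Jacobi field vanishing at $a$ and at $c<b$ can be continued by
zero up to $b$ (Thm.~\ref{thm:jacobi}). The usual nondegeneracy assumption,
that $b$ is not conjugate to $a$, can therefore replace all growth conditions.
Under this assumption, \emph{a critical point with invertible
$F_{\dot u\dot u}$ is a local minimizer if and only if $F_{\dot u\dot u}$ is
positive definite and $(a,b)$ contains no conjugate point}
(Cor.~\ref{cor:iff}). Moreover, if $F_{\dot u\dot u}$ is positive definite,
\emph{the Morse index is the number of conjugate points, counted with
multiplicity} (Thm.~\ref{thm:morse}).

The paper is organized as follows. Section~\ref{sec:basic} recalls what we
need about GSF and their variational problems. In Section~\ref{sec:prelim} we
put the Jacobi equation in normal form and estimate how its eigenvalues depend
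on the interval. The constants are polynomial in the data, whereas Gronwall's
lemma would give exponential ones, which need not exist in $\rc$. Jacobi's
theorem is proved in Section~\ref{sec:jacobi}, and the index theorem and the
sufficient condition in Section~\ref{sec:morse}. In Section~\ref{sec:deg} the
endpoints are allowed to be conjugate. Section~\ref{sec:appl} treats geodesics.

The closest earlier work is \cite{LLG}. It was preceded by the Colombeau theory
of \cite{KKO} and continued in \cite{FGBL}, which deals with higher order
Euler-Lagrange equations, Noether's theorem and optimal control. The present
results go further in the following respects.
\begin{enumerate}
\item Thm.~\ref{thm:jacobi} uses no bound on \eqref{eq:old}, and requires
$F_{\dot u\dot u}$ to be invertible at one point only. It gives the conclusion
of \cite[Thm.~59]{LLG} whenever the uniqueness used there holds.
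\item The bounds on \eqref{eq:old} do not imply that uniqueness, and
\cite[Thm.~59]{LLG} is false as stated (Prop.~\ref{prop:counter}). In
Thm.~\ref{thm:growth} we obtain its conclusion from an upper bound of order
$(\log\dr)^2$ on the integrals of one scalar function. No larger order is
sufficient (Prop.~\ref{prop:sharp}).
\item The sufficient condition \cite[Thm.~44]{LLG} concerns the second
variation at all curves near $u$. Thm.~\ref{thm:suff} only involves the Jacobi
equation along $u$, and is an equivalence.
\item We know of no earlier index theorem for GSF or for Colombeau generalized
functions.
\end{enumerate}
For linear problems with Colombeau coefficients, see \cite{Lig} on boundary
value problems, \cite{Kim} on disconjugacy under smallness assumptions,
\cite{GV} on the Lax-Milgram theorem, and \cite{HOS} on generalized
eigenvalues. We borrow three classical ideas: the variation of a broken Jacobi
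field, the proof of the index theorem by monotonicity of eigenvalues
\cite{Sma}, and the integration of the traced Riccati equation against a
cut-off, as in the Hessian estimate of Colding and Naber \cite{CN}.

\section{Basic notions}\label{sec:basic}

\subsubsection*{The ring of scalars}
We fix a \emph{gauge}, i.e.\ a net $\rho_\eps\in(0,1]$, $\eps\in(0,1]$, with
$\rho_\eps\to0$ as $\eps\to0$. A real net $(x_\eps)$ is \emph{moderate} if
$x_\eps=O(\rho_\eps^{-m})$ for some $m\in\N$, and \emph{negligible} if
$x_\eps=O(\rho_\eps^m)$ for all $m\in\N$. The ring $\rc$ consists of the classes
$[x_\eps]$ of moderate nets modulo negligible ones, and $\dr:=[\rho_\eps]$. We
write $x\le y$ if $x_\eps\le y_\eps$ for suitable representatives, and $x<y$ if
$y-x\ge\dr^m$ for some $m$, i.e.\ if $y-x$ is nonnegative and invertible.
Intervals in $\rc$ are defined by these relations. Limits refer to the
\emph{sharp topology}, generated by the balls of radii $\dr^m$, and they
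preserve $\le$.

A set $J\subseteq(0,1]$ is \emph{cofinal} if it accumulates at $0$. We write
$x=_Jy$ if $(x_\eps-y_\eps)_{\eps\in J}$ is negligible. Two elementary facts
will be used repeatedly. If $(x_\eps)$ is not negligible on $J$, then
$|x_\eps|\ge\rho_\eps^m$ on a cofinal subset of $J$, for some $m$. If
$(x_\eps)$ is negligible on no cofinal set, then there is $m$ with
$|x_\eps|\ge\rho_\eps^m$ for all small $\eps$; otherwise we could pick
$\eps_j\downarrow0$ with $|x_{\eps_j}|<\rho_{\eps_j}^j$.

\subsubsection*{Generalized smooth functions}
Let $X\subseteq\rc^n$. A map $f:X\to\rc^d$ is a GSF, $f\in\gsf(X,\rc^d)$, if
there are $f_\eps\in\mathcal C^\infty(\R^n,\R^d)$ such that, whenever
$[x_\eps]\in X$, all the nets $(\partial^\alpha f_\eps(x_\eps))$ are moderate
and $f([x_\eps])=[f_\eps(x_\eps)]$. GSF are closed under composition and are
bounded on products of intervals $[a_i,b_i]$. Derivatives and one-dimensional
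integrals are computed $\eps$-wise, do not depend on the defining net, and obey
the usual rules, including Taylor's formula; see \cite[Sec.~2]{LLG} and
\cite{GKV21}.

Throughout, $a<b$ are in $\rc$ and may be infinite. Representatives of points
are chosen so as to respect the inequalities between them, and statements
about nets are meant for $\eps$ small. Intervals such as $[a_\eps,b_\eps]$ are
real intervals.

\begin{lem}\label{lem:nets}
If $(f_\eps)$ defines $f\in\gsf([a,b],\rc^d)$, then
$\max_{[a_\eps,b_\eps]}|f_\eps^{(j)}|$ is moderate for every $j$, and $f=0$ if
and only if $\max_{[a_\eps,b_\eps]}|f_\eps|$ is negligible. Conversely, every
net $f_\eps\in\mathcal C^\infty([a_\eps,b_\eps],\R^d)$ for which all these
maxima are moderate defines a GSF on $[a,b]$, and this extends to a GSF on
$\rc$.
\end{lem}

\begin{proof}
For the first part, evaluate at points where the maxima are attained. For the
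converse, rescale to the unit interval, apply Seeley's extension operator
\cite{See}, which is bounded in every $\mathcal C^j$ norm, and scale back. Both
$b_\eps-a_\eps$ and its reciprocal are moderate, so all derivatives of the
extension have moderate suprema on $\R$.
\end{proof}

\subsubsection*{Minimizers and conjugate points}
Let $F\in\gsf([a,b]\times\rc^d\times\rc^d,\rc)$, $u\in\gsf([a,b],\rc^d)$ and
$I(u):=\int_a^bF(t,u,\dot u)\,\dd t$. For $s<c$, we denote by $\gsf_0(s,c)$ the
module of GSF $[s,c]\to\rc^d$ vanishing at $s$ and $c$. On $[a,b]$ we set
\[
\|\eta\|_m:=\Big[\max_{j\le m}\max_{[a_\eps,b_\eps]}|\eta_\eps^{(j)}|\Big],
\qquad \|\eta\|_{H^1}^2:=\int_a^b|\eta|^2+|\dot\eta|^2\,\dd t .
\]
The curve $u$ is a \emph{critical point} if
$\frac{\dd}{\dd\tau}\big|_0I(u+\tau\eta)=0$ for all $\eta\in\gsf_0(a,b)$. It is
a \emph{local minimizer} if there are $m\in\N$ and $r\in\rc_{>0}$ such that
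$I(u+\eta)\ge I(u)$ for all $\eta\in\gsf_0(a,b)$ with $\|\eta\|_m<r$.

Consider the matrices $P:=(F_{\dot u^i\dot u^j})$, $B:=(F_{\dot u^iu^j})$ and
$C:=(F_{u^iu^j})$, evaluated along $u$, and put
\begin{align*}
Q_{s,c}(\eta,\varphi)&:=\int_s^c\ip{P\dot\eta+B\eta}{\dot\varphi}
+\ip{B^T\dot\eta+C\eta}{\varphi}\,\dd t,\\
L\eta&:=-\frac{\dd}{\dd t}(P\dot\eta+B\eta)+B^T\dot\eta+C\eta .
\end{align*}
We write $Q:=Q_{a,b}$, and $Q(\eta):=Q(\eta,\eta)$ is the second variation. By
$Q\ge0$ we mean that it is nonnegative on $\gsf_0(a,b)$. Integration by parts
gives
\begin{equation}\label{eq:green}
Q_{s,c}(\eta,\varphi)=\int_s^c\ip{L\eta}{\varphi}\,\dd t
+\big[\ip{P\dot\eta+B\eta}{\varphi}\big]_s^c .
\end{equation}

\begin{defn}
The solutions of $L\eta=0$ are called \emph{Jacobi fields}, and
$\Jac(s,c):=\{\eta\in\gsf_0(s,c)\mid L\eta=0\}$. A point $c\in(a,b]$ is
\emph{conjugate} (to $a$) if $\Jac(a,c)\ne\{0\}$.
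\end{defn}

This is \cite[Def.~57]{LLG}, except that we do not insist on $c<b$. We will use
the following necessary conditions.

\begin{thm}[{\cite[Thms.~43, 46]{LLG}}]\label{thm:known}
If $u$ is a local minimizer, then $u$ is a critical point, $Q\ge0$, and $P(t)$
is positive semidefinite for all $t\in[a,b]$.
\end{thm}

We write $P>0$ if there is $m$ such that $P(t)\ge\dr^m\Id$ for all $t\in[a,b]$.
This holds if each $P(t)$ is positive semidefinite with invertible determinant,
as one sees by evaluating at a point $[t_\eps]$ where the least eigenvalue of
$P_\eps$ is smallest.

\section{Preliminary results on the Jacobi equation}\label{sec:prelim}

In this section we assume $P>0$, and we express conjugacy by means of the
eigenvalues of a net of ordinary differential operators. Set
\begin{equation}\label{eq:kappa}
\begin{gathered}
S:=\tfrac12(B+B^T-\dot P),\qquad D:=C-B^TP^{-1}B+SP^{-1}S,\\
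\kappa:=\tr(P^{-1}D)-\frac{\dd}{\dd t}\tr(P^{-1}S).
\end{gathered}
\end{equation}
The classical reduction to normal form requires solving a linear ODE. No growth
condition is needed for it, because this ODE preserves the scalar product given
by $P$.

\begin{lem}\label{lem:normal}
There are matrix valued GSF $M$ and $V=V^T$ on $[a,b]$ such that $M^{-1}$ is a
GSF, $M^TPM=\Id$, $\tr V=\kappa$ and $M^TL(M\zeta)=-\ddot\zeta+V\zeta$ for all
$\zeta$. These identities hold exactly for suitable defining nets.
\end{lem}

\begin{proof}
Choose symmetric nets for $P$ and $C$. We work $\eps$-wise and omit the index.
Let $\Gamma:=\frac12P^{-1}(\dot P+B-B^T)$ and solve $\dot M=-\Gamma M$,
$M(a)=P(a)^{-1/2}$. Since $\Gamma^TP+P\Gamma=\dot P$, we have $M^TPM=\Id$.
Hence $M$ and $M^{-1}=M^TP$ have moderate maxima, and by the ODE so do all their
derivatives. By Lem.~\ref{lem:nets} they define GSF.

For $\eta=M\zeta$ we have $P\dot\eta+B\eta=PM\dot\zeta+SM\zeta$. The integrand of
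$Q(\eta)$ is therefore
\begin{multline*}
\ip{P^{-1}(P\dot\eta+B\eta)}{P\dot\eta+B\eta}+\ip{(C-B^TP^{-1}B)\eta}{\eta}\\
=|\dot\zeta|^2+2\ip{M^TSM\zeta}{\dot\zeta}+\ip{M^TDM\zeta}{\zeta}.
\end{multline*}
Let $V:=M^TDM-\frac{\dd}{\dd t}(M^TSM)$. As $S$ is symmetric, for $\zeta$
vanishing at the endpoints we get
\begin{equation}\label{eq:q}
Q(M\zeta)=q(\zeta):=\int|\dot\zeta|^2+\ip{V\zeta}{\zeta}\,\dd t .
\end{equation}
Polarization and \eqref{eq:green} give the formula for $L$. Finally,
$MM^T=P^{-1}$ gives $\tr V=\kappa$.
\end{proof}

Now let $V$ be an ordinary smooth symmetric matrix function on a real interval
$[\alpha,\beta]$. We denote by $\lambda_1(s)\le\lambda_2(s)\le\dots$ the
Dirichlet eigenvalues of $H:=-\dd^2/\dd t^2+V$ on $[\alpha,s]$, and by
$\|\cdot\|$ the $L^2$ norm. Functions in $H_0^1$ of a subinterval are extended by
zero. By the min-max principle, each $\lambda_k$ is non-increasing and
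\begin{equation}\label{eq:weyl}
\Big|\lambda_k(s)-\frac{\pi^2\lceil k/d\rceil^2}{(s-\alpha)^2}\Big|\le\max|V| .
\end{equation}
Part \ref{it:speed} of the next lemma is the key estimate. It says that a
spectral gap on the whole interval forces the eigenvalues on subintervals to
cross zero at a definite speed.

\begin{lem}\label{lem:speed}
Let $R\ge1$ be a real upper bound for $\beta-\alpha$, $|V|$ and $|\dot V|$, and
let $\alpha<s<t\le\beta$.
\begin{enumerate}
\item\label{it:lip} Each $\lambda_k$ is continuous. If $s-\alpha\ge1/R$ and
$\lambda_k(t)\le0$, then $\lambda_k(s)-\lambda_k(t)\le3R^4(t-s)$.
\item\label{it:speed} If $|\lambda_j(\beta)|\ge1/R$ for all $j$ and
$|\lambda_k(t)|\le1/(2R)$, then
\[
t-s\le60R^7\big(\lambda_k(s)-\lambda_k(t)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Set $h:=t-s\le R$ and $\Delta:=\lambda_k(s)-\lambda_k(t)\ge0$.

\ref{it:lip} Let $\sigma:=(t-\alpha)/(s-\alpha)$. The map sending $\zeta$ to
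$\tilde\zeta(x):=\sqrt\sigma\,\zeta(\alpha+\sigma(x-\alpha))$ is an
$L^2$-isometry from $H_0^1(\alpha,t)$ onto $H_0^1(\alpha,s)$. If $\|\zeta\|=1$,
then $q(\tilde\zeta)\le q(\zeta)+(\sigma^2-1)\|\dot\zeta\|^2+Rh$ and
$\|\dot\zeta\|^2\le q(\zeta)+R$. By min-max,
\[
\Delta\le(\sigma^2-1)(\lambda_k(t)+R)+Rh .
\]
This proves continuity. If $s-\alpha\ge1/R$, then $\sigma^2-1\le2R^3h$, and the
estimate follows.

\ref{it:speed} Let $\lambda:=\lambda_k(t)$, let $q_\lambda$ be the bilinear form
of $H-\lambda$, and let $(e_j)$ be an orthonormal eigenbasis on $[\alpha,t]$. In
the span of the first $k$ eigenfunctions on $[\alpha,s]$ there is $\zeta$ with
$\|\zeta\|=1$ which is orthogonal to $e_1,\dots,e_{k-1}$. Its coefficients
$\zeta_j$ in the basis $(e_j)$ satisfy
\begin{equation}\label{eq:Delta}
\sum_{j\ge k}(\lambda_j(t)-\lambda)\zeta_j^2=q_\lambda(\zeta,\zeta)\le\Delta .
\end{equation}
The distance from $\lambda$ to the spectrum on $[\alpha,\beta]$ is at least
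$1/(2R)$. Hence there is $\varphi\in H_0^1(\alpha,\beta)$ with
$(H-\lambda)\varphi=\zeta$ and $\|\varphi\|\le2R$. Since $|V-\lambda|\le2R$,
testing this equation with $\varphi$ gives
$\|\dot\varphi\|^2\le2R+8R^3\le10R^3$, and so $\max|\varphi|^2\le10R^4$.

Let $\theta\in H_0^1(\alpha,t)$ be equal to $\varphi$ on $[\alpha,s]$ and affine
on $[s,t]$. Then $\|\theta\|^2\le10R^5$ and
$\|\dot\theta\|^2\le10R^3+10R^4/h$. As $\lambda_j(t)-\lambda+2R\ge0$ for all $j$,
\begin{equation}\label{eq:theta}
\sum_{j\ge k}(\lambda_j(t)-\lambda)\theta_j^2
\le q_\lambda(\theta,\theta)+2R\|\theta\|^2
\le\|\dot\theta\|^2+4R\|\theta\|^2\le\frac{60R^7}{h}.
\end{equation}
Since $\zeta$ vanishes outside $[\alpha,s]$,
\[
1=q_\lambda(\zeta,\varphi)=q_\lambda(\zeta,\theta)
=\sum_{j\ge k}(\lambda_j(t)-\lambda)\zeta_j\theta_j .
\]
The weights in this sum are nonnegative. The Cauchy-Schwarz inequality,
\eqref{eq:Delta} and \eqref{eq:theta} give $1\le60R^7\Delta/h$.
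\end{proof}

We return to GSF, and write $H_\eps$, $q_\eps$, $\lambda_{k,\eps}$ for the objects
associated with $V_\eps$ on $[a_\eps,b_\eps]$. Since $\rc$ has zero divisors,
multiplicities have to be measured on cofinal sets.

\begin{defn}
Let $r\ge1$ be an integer and let $J$ be cofinal. The point $c\in(a,b]$ has
\emph{multiplicity at least $r$ on $J$} if there are
$\eta_1,\dots,\eta_r\in\Jac(a,c)$ with
$\int_a^c\ip{P\eta_i}{\eta_j}\,\dd t=_J\delta_{ij}$.
\end{defn}

\begin{lem}\label{lem:transfer}
Let $c\in(a,b]$.
\begin{enumerate}
\item\label{it:eig} A net of Dirichlet solutions of
$H_\eps\zeta_\eps=\lambda_\eps\zeta_\eps$ on $[a_\eps,c_\eps]$, with
$\lambda_\eps$ and $\|\zeta_\eps\|$ moderate, defines an element of
$\gsf_0(a,c)$.
\item\label{it:mult} The point $c$ has multiplicity at least $r$ on $J$ if and
only if there is a negligible net $(z_\eps)$ such that
$\#\{k:|\lambda_{k,\eps}(c_\eps)|\le z_\eps\}\ge r$ for small $\eps\in J$.
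\item\label{it:gap} The point $c$ is conjugate if and only if it has
multiplicity at least $1$ on some $J$. It is not conjugate if and only if
$\min_k|\lambda_{k,\eps}(c_\eps)|\ge\rho_\eps^m$ for some $m$ and all small
$\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{it:eig} The equation gives a moderate bound on $\|\ddot\zeta_\eps\|$, and
$\|\dot\zeta_\eps\|^2\le\|\zeta_\eps\|\,\|\ddot\zeta_\eps\|$. On an interval of
length $\ell$ we have $\max|f|\le\ell^{-1/2}\|f\|+\ell^{1/2}\|\dot f\|$, so
$\zeta_\eps$ and $\dot\zeta_\eps$ have moderate maxima. Differentiating the
equation bounds the higher derivatives, and Lem.~\ref{lem:nets} applies.

\ref{it:mult} Suppose that there are $r$ such eigenvalues. Take corresponding
orthonormal eigenfunctions $\zeta_{i,\eps}$ for $\eps\in J$, and
$\zeta_{i,\eps}:=0$ otherwise. By \ref{it:eig} and Lem.~\ref{lem:normal}, the
fields $\eta_i:=M\zeta_i$ are as required.

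Conversely, take nets defining $\zeta_i:=M^{-1}\eta_i$. After subtracting
negligible affine functions, they vanish at $a_\eps$ and $c_\eps$. Their Gram
matrix tends to the identity along $J$, and $\|H_\eps\zeta_{i,\eps}\|$ is
negligible. For small $\eps\in J$ they thus span an $r$-dimensional space on
which $\|H_\eps\zeta\|\le z_\eps\|\zeta\|$, with $(z_\eps)$ negligible. No nonzero
element of this space is orthogonal to all eigenfunctions with eigenvalue in
$[-z_\eps,z_\eps]$. Hence there are at least $r$ such eigenvalues.

\ref{it:gap} Let $0\ne M\zeta\in\Jac(a,c)$, with $\zeta_\eps(a_\eps)=0$. Since
$\max|\zeta_\eps|^2\le2\|\zeta_\eps\|\,\|\dot\zeta_\eps\|$, the net
$\|\zeta_\eps\|$ is not negligible, so $\|\zeta_\eps\|\ge\rho_\eps^m$ on some $J$.
Multiplying $M\zeta$ by the number given by $1/\|\zeta_\eps\|$ on $J$ and by $0$
elsewhere, we obtain multiplicity at least $1$ on $J$. The converse is clear.
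The last claim now follows from \ref{it:mult}.
\end{proof}

\section{Jacobi's theorem}\label{sec:jacobi}

In this section we do not assume $P>0$. The first lemma allows us to use broken
fields as variations.

\begin{lem}\label{lem:cut}
Let $a\le s<c\le b$ and $\eta\in\gsf_0(s,c)$. For large $j\in\N$ there are
$\eta_j\in\gsf_0(a,b)$, vanishing on $[c-\dr^j,b]$, such that
$Q(\eta_j)\to Q_{s,c}(\eta,\eta)$ and
$Q(\eta_j,\varphi)\to Q_{s,c}(\eta,\varphi)$ for all $\varphi\in\gsf_0(a,b)$.
\end{lem}

\begin{proof}
Let $h:=\dr^j$. By rescaling a fixed smooth step function, we get a GSF $\chi$
with $0\le\chi\le1$ and $|\dot\chi|\le2/h$, whose net equals $1$ on
$[s_\eps+2h_\eps,c_\eps-2h_\eps]$ and $0$ outside $[s_\eps+h_\eps,c_\eps-h_\eps]$.
Let $\eta_j$ be defined by $(\chi_\eps\eta_\eps)$. On $[s,s+2h]$ and $[c-2h,c]$ we
have $|\eta|\le2h\max|\dot\eta|$, hence $|\dot\eta_j|\le5\max|\dot\eta|$. The
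integrals to be compared differ only on these two intervals. The differences
are thus at most $Ah$, with $A\in\rc$ independent of $j$.
\end{proof}

Uniqueness for the Cauchy problem may fail on $[a,b]$, but it always holds on a
sufficiently short interval.

\begin{lem}\label{lem:ext}
Let $c\in(a,b]$, let $\det P(c)$ be invertible, and let $\eta\in\Jac(a,c)$
satisfy $\dot\eta(c)=0$. Then $\eta=0$ on $[c-\dr^m,c]$ for some $m$, and $\eta$
extends to an element of $\Jac(a,b)$ vanishing on $[c,b]$.
\end{lem}

\begin{proof}
Let $T_\eps:=[c_\eps-\rho_\eps^m,c_\eps]$. Since $\dot P_\eps$ is moderate, for
all large $m$ we have $|P_\eps^{-1}|\le2|P_\eps(c_\eps)^{-1}|$ on $T_\eps$.
Solving the Jacobi equation for $\ddot\eta$ and taking $m$ large, we see that
$y_\eps:=(\eta_\eps,\dot\eta_\eps)$ satisfies
$|\dot y_\eps|\le\rho_\eps^{-m}|y_\eps|+z_\eps$ on $T_\eps$, with $(z_\eps)$
negligible. By Gronwall's lemma, $|y_\eps|\le e\,(|y_\eps(c_\eps)|+z_\eps)$ on
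$T_\eps$, which is negligible. Now multiply $\eta_\eps$ by a rescaled step
function which passes from $1$ to $0$ in the interior of $T_\eps$, and extend by
zero. On $[a_\eps,c_\eps]$ this changes $\eta_\eps$ and $L_\eps\eta_\eps$ by
uniformly negligible terms, so the new net defines the extension.
\end{proof}

\begin{thm}[Jacobi]\label{thm:jacobi}
Let $u$ be a local minimizer or, more generally, let $Q\ge0$.
\begin{enumerate}
\item\label{it:flat} If $a\le s<c<b$ and $\eta\in\Jac(s,c)$, then
$P(c)\dot\eta(c)=0$.
\item\label{it:persist} If $c\in(a,b)$ and $\det P(c)$ is invertible, then every
$\eta\in\Jac(a,c)$ extends to a Jacobi field on $[a,b]$ vanishing on $[c,b]$.
Thus, if $c$ is conjugate, so is every point of $[c,b]$.
\end{enumerate}
In particular, $u$ cannot be a local minimizer if $c\in(a,b)$ is conjugate,
$\det P(c)$ is invertible, and at least one point of $[c,b]$ is not conjugate.
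\end{thm}

\begin{proof}
Let $v\in\R^d$ and $\varphi(t):=(t-a)(t-s)(b-t)v$. By \eqref{eq:green},
$Q_{s,c}(\eta,\eta)=0$ and
$Q_{s,c}(\eta,\varphi)=\ip{P(c)\dot\eta(c)}{\varphi(c)}$. For $\tau\in\rc$,
Lem.~\ref{lem:cut} gives
\[
0\le\lim_{j\to\infty}Q(\eta_j+\tau\varphi)
=2\tau\ip{P(c)\dot\eta(c)}{\varphi(c)}+\tau^2Q(\varphi).
\]
Take $\tau=\pm\dr^m$, divide by $\dr^m$ and let $m\to\infty$. We get
$\ip{P(c)\dot\eta(c)}{\varphi(c)}=0$. Since $(c-a)(c-s)(b-c)$ is invertible and
$v$ is arbitrary, \ref{it:flat} follows. Lem.~\ref{lem:ext} then gives
\ref{it:persist}.
\end{proof}

If $\eta(c)=\dot\eta(c)=0$ implies $\eta=0$ for Jacobi fields on $[a,c]$, then
\ref{it:flat} gives the classical conclusion. The bounds on \eqref{eq:old} are
not enough for this.

\begin{prop}\label{prop:counter}
For every gauge there is a Lagrangian on $[a,b]=[-1,2]$, with $d=1$, such that
$u=0$ is a global minimizer, $\frac13\le P\le1$, the point $c=1$ is conjugate,
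and both integrals \eqref{eq:old} are bounded by a real constant.
\end{prop}

\begin{proof}
Let $\mu:=\dr^{-1}$, $\omega:=\mu^4$ and
\[
p:=2+\cos\omega t,\qquad f:=9\mu^2t^2-4\mu,\qquad
w:=\mu t+\omega^{-1}f\sin\omega t .
\]
Set $F:=(\dot u+pwu)^2/(2p)$. As $F\ge0$, the curve $u=0$ is a global minimizer.
We have $P=1/p$, $B=w$, $C=pw^2$. In what follows, the constants in $O(\cdot)$
are real.

Since $w=\mu t+O(\mu^{-2})$ and $p\ge1$, we have $\int_0^tpw\ge\mu t^2/2-1$.
Hence $\eta(t):=\exp(-\int_0^tpw)$ is a GSF with $\eta(0)=1$ and
$\eta(\pm1)=0$. It satisfies $P\dot\eta+B\eta=0$ and $B\dot\eta+C\eta=0$, so $1$
is conjugate.

The second integral in \eqref{eq:old} is $\log P(t)-\log P(1)$. The integrand of
the first is $p^2w^2-p\dot w$. From $w^2=\mu^2t^2+O(\mu^{-1})$ and
$\dot w=\mu+f\cos\omega t+O(\mu^{-2})$ we get
\begin{multline*}
p^2w^2-p\dot w=\big(\tfrac92\mu^2t^2-2\mu-\tfrac12f\big)
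+(4\mu^2t^2-\mu-2f)\cos\omega t\\
+\tfrac12(\mu^2t^2-f)\cos2\omega t+O(\mu^{-1}).
\end{multline*}
The first bracket is zero. Integrating by parts, the two oscillating terms have
primitives of size $O(\mu^2/\omega)$. The first integral is thus $O(\mu^{-1})$.
\end{proof}

\begin{rem}
This example satisfies all the hypotheses of \cite[Thm.~59]{LLG}, but not its
conclusion. The proof given there relies on \cite[Thm.~55]{LLG}, which solves
$\dot y=A(t)y$ by means of $\exp\int A$. That formula is valid when the matrices
$A(t)$ commute, which is in general not the case for the Jacobi system.
\end{rem}

\section{The index theorem and sufficient conditions}\label{sec:morse}

\subsection{Counting conjugate points}
For $F=\frac12(\dot u^2-\dr^{-2}u^2)$ on $[0,1]$, the number of conjugate points
should be the infinite number $[\lfloor1/(\pi\rho_\eps)\rfloor]$. We therefore
count with classes of nets of integers. Note that two such classes are equal
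only if the nets agree for $\eps$ small.

\begin{defn}\label{def:index}
Assume $P>0$.
\begin{enumerate}
\item A \emph{list} of \emph{length} $[n_\eps]\in\rc$ is a net of finite,
possibly empty, sequences $x_{1,\eps}\le\dots\le x_{n_\eps,\eps}$ in
$[a_\eps+\rho_\eps^m,b_\eps]$, for some $m$. A point $c\in(a,b]$ \emph{occurs at
least $r$ times on $J$} if there is a negligible net $(z_\eps)$ such that
$\#\{k:|x_{k,\eps}-c_\eps|\le z_\eps\}\ge r$ for small $\eps\in J$.
\item A list \emph{enumerates the conjugate points} if, for all $c$, $r$ and
$J$, the point $c$ occurs at least $r$ times on $J$ exactly when it has
multiplicity at least $r$ on $J$.
\item Consider the nets of subspaces
$E_\eps\subseteq H_0^1((a_\eps,b_\eps),\R^d)$ such that, for some $m$ and all
small $\eps$, we have $Q_\eps(\eta)\le-\rho_\eps^m\|\eta\|_{H^1}^2$ on $E_\eps$.
The \emph{Morse index} $\ind(u)$ is the greatest of the numbers
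$[\dim E_\eps]$, if there is a greatest one.
\end{enumerate}
\end{defn}

The index does not depend on the representatives of $P$, $B$, $C$, $a$, $b$.
Indeed, after an affine identification of the intervals, a change of
representatives alters $Q_\eps(\eta)$ and $\|\eta\|_{H^1}^2$ by at most a
negligible multiple of $\|\eta\|_{H^1}^2$.

\begin{lem}\label{lem:list}
Assume that $P>0$ and that $b$ is not conjugate. Let
$n_\eps:=\#\{k:\lambda_{k,\eps}(b_\eps)<0\}$. For $k\le n_\eps$, the function
$\lambda_{k,\eps}$ has exactly one zero $x_{k,\eps}$. These zeros lie in
$[a_\eps+\rho_\eps^m,b_\eps-\rho_\eps^m]$ for some $m$, and they form a list which
enumerates the conjugate points.
\end{lem}

\begin{proof}
By Lem.~\ref{lem:transfer}\ref{it:gap}, for every large $N$ the number
$R:=\rho_\eps^{-N}$ is admissible in Lem.~\ref{lem:speed} and
\begin{equation}\label{eq:gap}
|\lambda_{k,\eps}(b_\eps)|\ge1/R\qquad\text{for all }k .
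\end{equation}
We omit the index $\eps$. By \eqref{eq:weyl}, $n\le dR^{3/2}$ is moderate, and
$\lambda_1(s)>0$ for $s\le a+1/R$. By continuity, $\lambda_k$ has a zero
$x_k>a+1/R$ for each $k\le n$. It is unique by
Lem.~\ref{lem:speed}\ref{it:speed}, and $x_1\le\dots\le x_n$.

Let $s\in[a+1/R,b]$. If $k\le n$, then $\lambda_k\le0$ at the larger of the points
$s$, $x_k$. Hence Lem.~\ref{lem:speed}\ref{it:lip} gives
\begin{equation}\label{eq:one}
|\lambda_k(s)|\le3R^4|s-x_k| .
\end{equation}
For $s=b$ this yields $b-x_k\ge1/(3R^5)$. On the other hand, let $k$ be any index
with $|\lambda_k(s)|\le1/(2R)$. Then $\lambda_k(b)\le1/(2R)$, so $k\le n$ by
\eqref{eq:gap}, and Lem.~\ref{lem:speed}\ref{it:speed} gives
\begin{equation}\label{eq:two}
|s-x_k|\le60R^7|\lambda_k(s)| .
\end{equation}
Given $c\in(a,b]$, take $N$ so large that $c_\eps-a_\eps\ge1/R$, and put
$s=c_\eps$. By \eqref{eq:one} and \eqref{eq:two}, the point $c$ occurs at least
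$r$ times on $J$ if and only if the condition of
Lem.~\ref{lem:transfer}\ref{it:mult} holds.
\end{proof}

\begin{thm}[Morse index theorem]\label{thm:morse}
Assume that $P>0$ and that $b$ is not conjugate. Then:
\begin{enumerate}
\item\label{it:d} No point has multiplicity at least $d+1$ on a cofinal set.
\item\label{it:length} There are lists which enumerate the conjugate points, and
all of them have the same length.
\item\label{it:ind} The Morse index $\ind(u)$ exists and equals this length.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{it:d} Suppose that $\eta_1,\dots,\eta_{d+1}\in\Jac(a,c)$ are orthonormal on
$J$. For each $\eps$, choose a unit vector $(v_{i,\eps})_i\in\R^{d+1}$ with
$\sum_iv_{i,\eps}\dot\eta_{i,\eps}(c_\eps)=0$. Then $\eta:=\sum_iv_i\eta_i$ is a
nonzero element of $\Jac(a,c)$ with $\dot\eta(c)=0$. By Lem.~\ref{lem:ext}, $b$ is
conjugate, a contradiction.

\ref{it:length} Existence is Lem.~\ref{lem:list}. Let $(x_{k,\eps})$ and
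$(y_{k,\eps})$ both enumerate the conjugate points. By \ref{it:d}, there is $m$
such that $x_{k+d,\eps}-x_{k,\eps}\ge\rho_\eps^m$ for small $\eps$ and all
admissible $k$, and likewise for $y$. Otherwise some point would occur $d+1$
times on a cofinal set. Merge the two lists and cut the result into blocks at
all gaps longer than $\rho_\eps^{m+1}$. As soon as $2d\rho_\eps<1$, each block has
at most $2d$ entries.

Suppose that the lengths differ for all $\eps$ in a cofinal set $J$. For each
such $\eps$, select a block containing different numbers of entries from the two
lists. Shrinking $J$, we may assume that these two numbers are constant.
Shrinking it finitely many more times, each distance between two entries of the
block is either negligible on $J$ or bounded below on $J$ by a fixed power of
$\rho_\eps$. The block then splits into classes of entries that are equal on $J$,
and some class contains $r$ entries of one list and fewer than $r$ of the other.
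Let $c_\eps$ be an entry of this class for $\eps\in J$, and $c_\eps:=b_\eps$
otherwise. On $J$, the distance from $c_\eps$ to all entries outside the class is
at least a fixed power of $\rho_\eps$. Thus $c$ occurs at least $r$ times on $J$
in exactly one of the lists, which is impossible.

\ref{it:ind} We use the notation of Lem.~\ref{lem:list}. By \eqref{eq:q}, a
subspace on which $Q_\eps$ is negative definite has dimension at most $n_\eps$.
On the span $Z_\eps$ of the first $n_\eps$ eigenfunctions, \eqref{eq:gap} gives
$q_\eps(\zeta)\le-\|\zeta\|^2/R$, and hence also
$\|\dot\zeta\|^2\le R\|\zeta\|^2$. Since $M_\eps$ and $\dot M_\eps$ are moderate,
$E_\eps:=M_\eps Z_\eps$ is admissible in Def.~\ref{def:index}. Therefore
$\ind(u)=[n_\eps]$.
\end{proof}

\subsection{Characterization of minimizers}
We can now prove the converse of Jacobi's theorem.

\begin{thm}\label{thm:suff}
For a critical point $u$, the following are equivalent:
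\begin{enumerate}
\item\label{it:s1} $P>0$ and no point of $(a,b]$ is conjugate.
\item\label{it:s2} There is $\gamma\in\rc_{>0}$ such that
$Q(\eta)\ge\gamma\|\eta\|_{H^1}^2$ for all $\eta\in\gsf_0(a,b)$.
\item\label{it:s3} There are $\gamma$, $r\in\rc_{>0}$ such that
$I(u+\eta)\ge I(u)+\gamma\|\eta\|_{H^1}^2$ for all $\eta\in\gsf_0(a,b)$ with
$\|\eta\|_1<r$.
\end{enumerate}
In \ref{it:s1}, the interval $(a,b]$ can be replaced by its subset
$(a,b)\cup\{b\}$.
\end{thm}

\begin{proof}
\ref{it:s1}$\Rightarrow$\ref{it:s2}. We only use $(a,b)\cup\{b\}$. Apply
Lem.~\ref{lem:list}. If $n_\eps\ge1$ on a cofinal set $J$, let
$c_\eps:=x_{1,\eps}$ on $J$ and $c_\eps:=(a_\eps+b_\eps)/2$ elsewhere. This is a
conjugate point in $(a,b)$. Hence $n_\eps=0$ for small $\eps$, and \eqref{eq:gap}
gives $\|\zeta\|^2\le Rq_\eps(\zeta)$. It follows that
$\|\dot\zeta\|^2\le q_\eps(\zeta)+R\|\zeta\|^2\le(1+R^2)q_\eps(\zeta)$. Since
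$M_\eps$ and $\dot M_\eps$ are moderate, \eqref{eq:q} gives \ref{it:s2}.

\ref{it:s2}$\Rightarrow$\ref{it:s1}. The quadratic functional
$Q-\gamma\|\cdot\|_{H^1}^2$ is minimized by $0$. By Thm.~\ref{thm:known},
$P\ge\gamma\Id$. If $c\in(a,b]$ and $\eta\in\Jac(a,c)$, then Lem.~\ref{lem:cut},
applied to this functional, gives
$\gamma\int_a^c(|\eta|^2+|\dot\eta|^2)\le Q_{a,c}(\eta,\eta)=0$. Thus $\eta=0$.

\ref{it:s2}$\Leftrightarrow$\ref{it:s3}. The third derivatives of $F$ are bounded
on a product of intervals containing all points $(t,u+\eta,\dot u+\dot\eta)$ with
$\|\eta\|_1\le1$. Since $u$ is critical, Taylor's formula gives $A\in\rc_{>0}$
such that
\[
\big|I(u+\eta)-I(u)-\tfrac12Q(\eta)\big|\le A\|\eta\|_1\|\eta\|_{H^1}^2
\qquad\text{if }\|\eta\|_1\le1 .
\]
If \ref{it:s2} holds, then \ref{it:s3} holds with the constant $\gamma/4$ and
$r=\min(1,\gamma/(4A))$. Conversely, apply \ref{it:s3} to $\dr^j\eta$, divide by
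$\dr^{2j}$ and let $j\to\infty$.
\end{proof}

\begin{cor}\label{cor:iff}
Let $u$ be a critical point such that $\det P(t)$ is invertible for all
$t\in[a,b]$ and $b$ is not conjugate. Then $u$ is a local minimizer if and only
if $P>0$ and no point of $(a,b)$ is conjugate.
\end{cor}

\begin{proof}
Necessity follows from Thms.~\ref{thm:known} and \ref{thm:jacobi}, and
sufficiency from Thm.~\ref{thm:suff}.
\end{proof}

\section{Conjugate endpoints}\label{sec:deg}

We now drop the assumption on $b$. A minimizer can then have interior conjugate
points, and we determine the order of growth at which they first appear.

\subsection{The optimal growth condition}
The next lemma concerns ordinary functions. It limits the decay of a first
eigenfunction using only an upper bound on the trace of the potential.

\begin{lem}\label{lem:harnack}
Let $V$ be smooth and symmetric on $[\alpha,\beta]$, and let
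$\ell:=\beta-\alpha$. Assume that $\lambda_1(\beta)=0$, with eigenfunction
$\zeta$, and that $\int_s^t\tr V\le\Lambda$ for all $\alpha\le s\le t\le\beta$.
Let $N\ge1$ be an integer and $\delta:=2^{-N-1}\ell$. Then
\[
|\zeta(t)|\le|\zeta(t')|\exp\big(5\sqrt{\ell\Lambda}+8N\sqrt d\,\big)
\qquad\text{for all }t,t'\in[\alpha+\delta,\beta-\delta].
\]
\end{lem}

\begin{proof}
Let $\ddot Y=VY$, $Y(\alpha)=0$, $\dot Y(\alpha)=\Id$. Since $q\ge0$, the
classical Jacobi theorem \cite[Ch.~5]{GF} shows that $Y$ is invertible on
$(\alpha,\beta)$. There, $W:=\dot YY^{-1}$ is symmetric and $\dot W+W^2=V$. As
$\zeta=Y\dot\zeta(\alpha)$, we have $\dot\zeta=W\zeta$. It thus suffices to bound
$\int_{\alpha+\delta}^{\beta-\delta}|W|$, where $|W|:=(\tr W^2)^{1/2}$.

Let $\chi$ be Lipschitz with compact support in $(\alpha,\beta)$. Taking traces
and integrating by parts,
\[
\int\chi^2|W|^2=\int\chi^2\tr V+2\int\chi\dot\chi\tr W
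\le\int\chi^2\tr V+\frac12\int\chi^2|W|^2+2d\int\dot\chi^2 .
\]
For $0<r\le\ell/4$, take $\chi$ equal to $1$ on $[\alpha+r,\alpha+2r]$, to $0$
outside $[\alpha+r/2,\alpha+5r/2]$, and affine in between. Then
$\int\dot\chi^2=4/r$. Since $\chi^2\le1$ and its superlevel sets are intervals,
$\int\chi^2\tr V\le\Lambda$. Hence $\int\chi^2|W|^2\le2\Lambda+16d/r$, and
\[
\int_{\alpha+r}^{\alpha+2r}|W|\le\sqrt{2r\Lambda}+4\sqrt d .
\]
The same bound holds on $[\beta-2r,\beta-r]$. We sum over $r=2^{-j-1}\ell$,
$j=1,\dots,N$, and use $\sum_{j\ge1}2^{-j/2}<5/2$.
\end{proof}

\begin{thm}\label{thm:growth}
Let $\det P(t)$ be invertible for all $t\in[a,b]$, and let $c\in(a,b)$ be
conjugate. Assume that, for some $K\in\R_{>0}$, the function $\kappa$ of
\eqref{eq:kappa} satisfies
\begin{equation}\label{eq:growth}
(c-a)\int_s^t\kappa\le K(\log\dr)^2\qquad\text{for all }a\le s\le t\le c .
\end{equation}
Then $Q\ge0$ does not hold, and $u$ is not a local minimizer.
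\end{thm}

\begin{proof}
Assume $Q\ge0$. Thm.~\ref{thm:known}, applied to the functional $Q$, gives $P>0$.
By \eqref{eq:weyl} and Lem.~\ref{lem:transfer}\ref{it:eig}, the normalized first
eigenfunctions on $[a_\eps,b_\eps]$ define a GSF, so \eqref{eq:q} gives
$[\lambda_{1,\eps}(b_\eps)]\ge0$. Since $c$ is conjugate, some eigenvalue on
$[a_\eps,c_\eps]$ is negligible on a cofinal set $J$. The number
$\lambda_\eps:=\lambda_{1,\eps}(c_\eps)$ lies between $\lambda_{1,\eps}(b_\eps)$
and that eigenvalue, so it is negligible on $J$ too.

For $\eps\in J$, let $\zeta_\eps$ be an eigenfunction for $\lambda_\eps$ with
$\max|\zeta_\eps|=|\zeta_\eps(t_\eps)|=1$, and let $\zeta_\eps:=0$ otherwise. Then
$M\zeta\in\Jac(a,c)$. By Thm.~\ref{thm:jacobi}\ref{it:flat} and
Lem.~\ref{lem:ext}, $\zeta=0$ on $[c-\dr^m,c]$ for some $m$. Enlarge $m$ so that
$\ell_\eps:=c_\eps-a_\eps$ and $|\dot\zeta_\eps|$ are at most $\rho_\eps^{-m}$.
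Then $t_\eps\in[a_\eps+\rho_\eps^m,c_\eps-\rho_\eps^m]$. Let $N_\eps\ge1$ be the
least integer with $\delta_\eps:=2^{-N_\eps-1}\ell_\eps\le\rho_\eps^m$, so that
$N_\eps=O(|\log\rho_\eps|)$.

Let $\Lambda_\eps$ be the maximum of $\int_s^t\tr(V_\eps-\lambda_\eps\Id)$ over
$a_\eps\le s\le t\le c_\eps$. Evaluating \eqref{eq:growth} at points where it is
attained, we get $\ell_\eps\Lambda_\eps\le K(\log\rho_\eps)^2+1$ for small
$\eps\in J$. Lem.~\ref{lem:harnack}, applied to $V_\eps-\lambda_\eps\Id$, now
gives a real $K'$ such that
\[
1\le|\zeta_\eps(c_\eps-\delta_\eps)|\,\rho_\eps^{-K'}
\qquad\text{for small }\eps\in J .
\]
This contradicts $\zeta(c-[\delta_\eps])=0$.
\end{proof}

\begin{cor}\label{cor:semi}
Let $P>0$, and assume \eqref{eq:growth} with $c=b$. Then $Q\ge0$ if and only if
no point of $(a,b)$ is conjugate.
\end{cor}

\begin{proof}
Condition \eqref{eq:growth} passes to all $c\in(a,b)$, so necessity is
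Thm.~\ref{thm:growth}. If there are no conjugate points in $(a,b)$, then
Thm.~\ref{thm:suff}, applied to the functional $Q_{a,c}$, shows that it is
nonnegative for every $c\in(a,b)$. Lem.~\ref{lem:cut} on $[a,b]$ then gives
$Q\ge0$.
\end{proof}

\begin{rem}
If $P=\Id$, then $\tr(S^2-B^TB)\le0$, so $\kappa\le\tr(C-\dot B)$. In this case,
on intervals of at most logarithmic length, the bound on the first integral in
\eqref{eq:old} implies \eqref{eq:growth}. The latter condition is much weaker,
since it allows $\kappa$ to be arbitrarily negative. For example, it holds for
$F=\frac12|\dot u|^2-U(t,u)$ whenever the GSF $U$ is subharmonic in $u$.
\end{rem}

\begin{prop}\label{prop:sharp}
Let $\Omega\in\rc$, $\Omega\ge0$, be such that $\Omega\le K(\log\dr)^2$ holds for
no real $K$. Then there is a Lagrangian with $d=1$ and $P=1$ which has a global
minimizer with a conjugate point $c\in(a,b)$, and
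$(c-a)^2|\kappa|\le\Omega$ on $[a,b]$. Hence the right hand side of
\eqref{eq:growth} cannot be replaced by $\Omega$.
\end{prop}

\begin{proof}
There is a cofinal set $J$ along which $\Omega_\eps/(\log\rho_\eps)^2\to\infty$.
Let $\mu_\eps:=\sqrt{\Omega_\eps}/4$ on $J$ and $\mu_\eps:=0$ elsewhere. Take
$F:=\frac12(\dot u+\mu tu)^2$ on $[-1,2]$, $u=0$ and $c=1$. Then
$\kappa=\mu^2t^2-\mu$, so $|\kappa|\le4\mu^2\le\Omega/4$. The net equal to
$\exp(-\mu_\eps t^2/2)$ on $J$ and to $0$ elsewhere defines a nonzero Jacobi
field. It vanishes at $\pm1$ because $\mu_\eps/|\log\rho_\eps|\to\infty$ along
$J$.
\end{proof}

\subsection{Scalar problems}
For $d=1$, the necessary condition of Thm.~\ref{thm:jacobi}\ref{it:flat}
characterizes $Q\ge0$, with no assumption on the growth or on the endpoints.

\begin{thm}\label{thm:scalar}
Let $d=1$ and $P>0$. Then $Q\ge0$ if and only if $\dot\eta(c)=0$ for all
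$a\le s<c<b$ and all $\eta\in\Jac(s,c)$.
\end{thm}

\begin{proof}
Only sufficiency remains to be shown. Suppose that $Q\ge0$ fails. By
\eqref{eq:q}, there are a cofinal set $J$ and $R=\rho_\eps^{-m}$, bounding
$b_\eps-a_\eps$ and $|V_\eps|$, such that
$\lambda:=\lambda_{1,\eps}(b_\eps)\le-1/R$ on $J$. We fix $\eps\in J$ and omit it.

Let $\psi$ be the first eigenfunction on $[a,b]$, positive in the interior and
with $\max\psi=1$. Since $|\lambda|\le R$, we have $|\ddot\psi|\le2R$ and
$|\dot\psi|\le2R^2$. Thus $\psi\ge1/2$ on an interval of length $1/(2R^2)$. Let
$\delta:=1/(32R^5)$, and let $(s,s')$ be the component of $\{\psi>\delta\}$
containing this interval. On $[s,s']$ we have
\[
q(\psi-\delta)=\int_s^{s'}(\psi-\delta)(\lambda\psi-\delta V)
\le-\frac1{16R^3}+\delta R^2<0 .
\]
By continuity, there is $c\in(s,s')$ such that the first eigenvalue on $[s,c]$ is
zero. We have $c-s\ge\pi/\sqrt R$ by \eqref{eq:weyl}, and
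$b-c\ge\delta/(2R^2)$ because $\psi(c)>\delta$. Let $y\ge0$ be the corresponding
eigenfunction with $\max y=1$.

The Wronskian $w:=\dot y\psi-y\dot\psi$ satisfies $\dot w=\lambda y\psi\le0$.
Hence $w\ge w(c)\ge-|\dot y(c)|$ on $[s,c]$, and
\[
y(t)\le\frac{y(t)}{\psi(t)}=-\int_t^c\frac{w}{\psi^2}
\le\frac{R}{\delta^2}|\dot y(c)| .
\]
Therefore $|\dot y(c)|\ge\delta^2/R$. For $\eps\notin J$, set $s_\eps:=a_\eps$,
$c_\eps:=(a_\eps+b_\eps)/2$ and $y_\eps:=0$. Then $a\le s<c<b$ in $\rc$. By
Lem.~\ref{lem:transfer}\ref{it:eig} on $[s,c]$, we obtain $\eta:=My\in\Jac(s,c)$,
and $\dot\eta(c)\ne0$.
\end{proof}

\section{Application to generalized Riemannian metrics}\label{sec:appl}

Let $g\in\gsf(\rc^d,\rc^{d\times d})$ be symmetric, and assume that each $g(x)$
is positive semidefinite with invertible determinant. We consider the energy,
i.e.\ $F=\frac12g_{ij}(u)\dot u^i\dot u^j$ on $[0,1]$. Its critical points are the
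geodesics of $g$, and $P=g(u)>0$.

Along a geodesic we have
\[
\kappa=-\Ric(\dot u,\dot u).
\]
Indeed, for an ordinary smooth metric, the matrix $\Gamma$ in the proof of
Lem.~\ref{lem:normal} has entries $\Gamma^i_{jk}\dot u^k$. Thus $M$ is a parallel
orthonormal frame, and the identity follows by comparing \eqref{eq:q} with the
second variation formula for the energy. Now $\kappa$ is a polynomial in
$g^{-1}$, the derivatives of $g$, $\dot u$ and $\ddot u$. The identity therefore
holds $\eps$-wise once $\ddot u_\eps$ is replaced by the value prescribed by the
geodesic equation of $g_\eps$, and this is a negligible change.
Cor.~\ref{cor:iff}, Thm.~\ref{thm:morse} and Cor.~\ref{cor:semi} give the
following result.

\begin{cor}
Let $u\in\gsf([0,1],\rc^d)$ be a geodesic of $g$.
\begin{enumerate}
\item If $1$ is not conjugate to $0$, then $u$ is a local minimizer of the energy
if and only if $(0,1)$ contains no conjugate point. Its index is the number of
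conjugate points, counted with multiplicity.
\item Suppose that $\int_s^t\Ric(\dot u,\dot u)\ge-K(\log\dr)^2$ for some real
$K>0$ and all $0\le s\le t\le1$. Then the second variation is nonnegative if and
only if $(0,1)$ contains no conjugate point.
\end{enumerate}
\end{cor}

The first statement needs no curvature bound. The second needs no upper bound on
the Ricci curvature and no bound on the individual sectional curvatures.

\section{Conclusions}

The results above give the following picture.
\begin{enumerate}
\item For non-conjugate endpoints, Jacobi's necessary condition, his sufficient
condition and the index theorem hold for GSF in their classical form, for every
gauge and on finite or infinite intervals.
\item For conjugate endpoints, the only obstruction to Jacobi's theorem is a
nonzero Jacobi field vanishing on a final segment. An upper bound of order
$(\log\dr)^2$ excludes it along minimizers, and no larger order does.
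\end{enumerate}
Two questions are not settled here.
\begin{enumerate}[resume]
\item The proof of Thm.~\ref{thm:scalar} uses the positivity of the first
eigenfunction, and we make no claim about its validity for $d\ge2$.
\item Lem.~\ref{lem:speed}\ref{it:speed} only uses the min-max principle and a
cut-off. It would be interesting to adapt it to the higher order problems of
\cite{FGBL}.
\end{enumerate}

\end{document}
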